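\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\hol}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\Pen}{\mathcal P}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\disc}{disc}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Canonical pencils of genus 2]{Surfaces with a canonical pencil of genus $2$\\ below the line $2K^2=11\chi-41$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify the minimal surfaces of general type with $2K^2<11\chi-41$ whose canonical map is composed with a genus $2$ pencil. The irreducible families come in $37$ series, most of them indexed by root sublattices of $E_8$, together with two sporadic families. The bound on $K^2$ is sharp. We also complete, for every $\chi$, the classification of the free canonical pencils of genus $2$ with $K^2\leq4\chi-8$, which Pignatelli obtained up to finitely many families.
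\end{abstract}
\maketitle

\section*{Introduction}

An inequality between the invariants of a class of surfaces invites a description of the surfaces near its boundary, on the model of Horikawa's work near the Noether line. We pursue this for the minimal complex surfaces of general type whose canonical map is composed with a pencil.

Beauville \cite{Be} showed that for $\chi>20$ the pencil is free and has genus at most $5$. For a free pencil of genus $2$, Xiao \cite{Xi} proved $K^2\geq4\chi-10$ and gave regular examples with $4\chi-10\leq K^2\leq4\chi-4$. Further examples are due to Catanese \cite{Ca}; for recent work in higher genus see \cite{BCG}. Let $\Pen(K^2,\chi)$ be the subset of the moduli space formed by the surfaces with a free canonical pencil of genus $2$. The strongest classification we know of is in \cite{Pi}.

\begin{teo}[{\bf Pignatelli}]
If $\chi\gg0$ and $4\chi-10\leq K^2\leq4\chi-8$, then $\Pen(K^2,\chi)$ is irreducible, and its members are bidouble covers of a Hirzebruch surface.
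\end{teo}

We replace these three lines by a region whose width grows like $3\chi/2$. Our surfaces arise from two elliptic surfaces $Y,Y'$ over a curve $B$ of genus $b$, with $p_g(Y)=0$, by gluing the fibres along their $d$-torsion. For $d=2,3$ and $\chi\geq8$ we obtain the following irreducible families.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&&\multicolumn{2}{c|}{$d=2$}&\multicolumn{2}{c|}{$d=3$}\\
$Y$&$q,b$&$K^2$&dim&$K^2$&dim\\
\hline\hline
rational, lattice $R$&$0,0$&$4\chi-10+n_1$&$4\chi+3$&$5\chi-15+n_1+3n_2$&$2\chi+1$\\
product over $\PP^1$&$1,0$&$4\chi-4$&$4\chi+3$&$5\chi-3$&$2\chi+1$\\
$K_Y$ of order $2$&$1,1$&$4\chi$&$4\chi+1$&$5\chi$&$2\chi+1$\\
$K_Y$ of order $3,4,6$&$1,1$&$4\chi$&$4\chi$&$5\chi$&$2\chi$\\
\hline
\end{tabular}
\end{center}

In the first row $R=n_1A_1+n_2A_2\subset E_8$ is the lattice of the reducible fibres. If $d=2$, then $n_2=0$ and $n_1\leq6$. If $d=3$, then $n_2=0,1,2,3,4$, with $n_1\leq6,4,2,1,0$ respectively. The lattice $4A_1$ has two embeddings and is counted twice. Thus there are $8+19$ regular series and $5+5$ irregular ones. The second row consists of Xiao's fibrations with a fixed elliptic part \cite{Xi}.

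\begin{teo}\label{main}
Let $\chi\geq8$ and $K^2<\max\{5\chi-15,\frac12(11\chi-41)\}$. The irreducible components of $\Pen(K^2,\chi)$ are exactly the families of the table with these invariants, except that $\Pen(45,12)$ and $\Pen(50,13)$ are irreducible of dimension $27$ and $28$.

The bound is sharp: for every large odd $\chi$ there are surfaces with a canonical genus $2$ pencil and $2K^2=11\chi-41$ which belong to none of these families.
\end{teo}

By Xiao's inequality, $2K^2<11\chi-41$ already implies $\chi\geq8$. The same method settles the cases of small $\chi$ left open in \cite{Pi}.

\begin{teo}\label{small}
Let $\chi\geq3$ and $4\chi-10\leq K^2\leq4\chi-8$. If $(K^2,\chi)$ is $(12,5)$, $(15,6)$, $(16,6)$ or $(20,7)$, then $\Pen(K^2,\chi)$ has exactly two irreducible components, of dimensions $4\chi+3$ and $10\chi-2K^2-3$.

In all other cases it is irreducible. Its dimension is then $10\chi-2K^2-3$ if $K^2\leq3\chi-4$, it is $32$ for $(18,7)$, and it is $4\chi+3$ otherwise.
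\end{teo}

Together with known inequalities in higher genus, Theorem~\ref{main} gives

\begin{cor}\label{allgenera}
A minimal surface of general type with a canonical pencil of any genus, $\chi>20$ and $12K^2<63\chi-205$ belongs to a family of the table. In particular, if $\chi>20$ and $4\chi-4<K^2<5\chi-15$, then $K^2=4\chi$.
\end{cor}

Two statements of \cite{Pi} have to be corrected, see Remark~\ref{correction}. We do not classify the surfaces outside the ranges above.

Here is the idea of the proof. The generic fibre is a curve $z^2=F(x)$, and the horizontal fixed part of $|K_S|$ marks the point $x=\infty$. Polynomials in the coefficients of $F$ which are invariant under translation of $x$ are rational sections of line bundles on $B$. We find four of them whose poles are so small that they must vanish when $K^2$ is small. Their vanishing means that the fibres cover elliptic curves with degree $2$ or $3$. This parallels the way in which Cl\'ery, Faber and van der Geer \cite{CFG} obtain Siegel modular forms from covariants of binary sextics. To find the components we then compare two dimensions: an upper bound coming from the elliptic surfaces, and a lower bound coming from deformation theory.

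Section~\ref{families} constructs the families and the examples on the boundary. Section~\ref{sextic} introduces the sextic, and Section~\ref{ineq} proves the inequalities. Theorem~\ref{main} and Corollary~\ref{allgenera} are proved in Section~\ref{deform}, and Theorem~\ref{small} in Section~\ref{low}.

\section{Surfaces glued from two elliptic surfaces}\label{families}

Let $Y,Y'\to B$ be relatively minimal elliptic surfaces with a section, and let $E,E'$ be their generic fibres over $\KK=\CC(B)$. Let $M,L$ be the direct images of their relative dualizing sheaves, of degrees $m,\ell$. Let $\iota\colon E[d]\to E'[d]$, with $d\geq2$, be an isomorphism over $\KK$ which inverts the Weil pairing.

We use the following facts from \cite{FK}. The quotient of $E\times E'$ by the graph of $\iota$ is principally polarized. If $E,E'$ are not geometrically isogenous, it is the Jacobian of a genus $2$ curve over $\KK$. For $d$ prime, every genus $2$ curve with a map of degree $d$ to a genus $1$ curve arises in this way.

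When the quotient is a Jacobian, let $f\colon S\to B$ be the relatively minimal model of the curve. A $2$-form extends across a fibre if and only if it is square integrable. So the orthogonal splitting of the Hodge bundle extends over $B$, and
\begin{equation}\label{split}
f_*\omega_{S|B}=M\oplus L.
\end{equation}
Assume $p_g(Y)=0$ and $p_g(Y')\geq2$. Then $|K_S|$ is composed with $f$, and
\begin{equation}\label{cases}
(q,b,m,\ell)=(0,0,1,\chi),\quad(1,0,0,\chi+1)\quad\text{or}\quad(1,1,0,\chi).
\end{equation}
Write $Y$ as $y^2=x^3+c_4x+c_6$ with $c_i\in H^0(M^i)$. In the first case $Y$ is rational, and in the second it is a product. In the third $M$, and hence $K_Y$, has order $2,3,4$ or $6$.

A relatively minimal genus $2$ fibration with $p_g>0$ and $K^2>0$ is a minimal surface of general type. Otherwise the image $C$ of a fibre on the minimal model would satisfy $C^2\geq1$ and $0\leq KC\leq1$, with $K^2\geq2$, against the index theorem.

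\begin{lem}\label{K2}
Let $d\leq4$. Suppose that over each point of $B$ the fibres of $Y,Y'$ have types $I_i,I_j$, where either $ij=0$, or $i+j=d$ and $\gcd(i,d)=1$. Then
$$K_S^2=\Big(7-\frac6d\Big)(\ell+m)+8(b-1)-\frac12\sum ij.$$
\end{lem}
\begin{proof}
The local monodromies are unipotent, so $f$ is semistable. Let $\delta_0,\delta_1$ count the nonseparating and the separating nodes. Noether's formula and the relation $10(\ell+m)=\delta_0+2\delta_1$ give $K_{S|B}^2=7(\ell+m)-\delta_0/2$. Since $\sum(i+j)=12(\ell+m)$, it suffices to show that each fibre has $(i+j)/d+ij$ nonseparating nodes.

The first homology of a nearby fibre consists of the classes $(\xi,\xi')/d$, where $\xi,\xi'$ are integral classes on the two elliptic curves with $\xi'\equiv\iota\xi\bmod d$. The quadratic form of the monodromy is $(ir^2+jr'^2)/d$, where $r,r'$ are primitive linear forms in $\xi,\xi'$ respectively. By Picard--Lefschetz it is a sum of squares of primitive linear forms, one for each nonseparating node. This settles the case $ij=0$.

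Otherwise $\iota$ matches the invariant subgroups of the two monodromies. So, up to sign, $(r,r')$ ranges over the lattice $r\equiv r'\bmod d$. In the basis $(1,1),(j,-i)$ the form is diagonal with entries $1$ and $ij$. Hence there are $1+ij$ squares.
\end{proof}

We call starred the fibres $I_i^*$, $IV^*$, $III^*$ and $II^*$. The first part of the next lemma is the count of \cite[Lemma 4.6]{Kl}.

\begin{lem}\label{rational}
Consider the pairs $(c_4,c_6)$ defining rational elliptic surfaces with a given configuration of $n$ singular fibres, $n^*$ of them starred.
\begin{enumerate}
\item They form a set of dimension at most $n+n^*$ if the $j$-invariant is not constant, and at most $n+n^*+1$ if it is constant.
\item The surfaces with only fibres $I_1,I_2,I_3$ form one irreducible family, of dimension $n$, for each of the $19$ lattices $R\subset E_8$ of the introduction.
\end{enumerate}
\end{lem}
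\begin{proof}
(1) Let $k_1,k_2,k_3$ count the fibres of type $II$ or $IV^*$, of type $III$ or $III^*$, and of type $IV$ or $II^*$. A nonconstant $j$ has degree $\delta=12-6n^*-2k_1-3k_2-4k_3$. It takes the value $0$ at no more than $(\delta+2k_1+k_3)/3$ points, and the value $1728$ at no more than $(\delta+k_2)/2$. By Riemann--Hurwitz, the critical values other than $0,1728,\infty$ and the fibres $I_0^*$ number at most $n+n^*-4$ together. They determine $(c_4,c_6)$ up to finitely many choices and a $4$-dimensional group. If $j$ is constant, then either $c_4=0$ or $c_6=0$ and the dimension is $n+1$, or the configuration is $2I_0^*$ and the dimension is $4$.

(2) The list of lattices, and the existence of these surfaces, are in \cite{OS} and \cite{Pe}. A smooth fibre $C$ gives a restriction map $\pi\colon E_8\to\operatorname{Pic}^0C$. The marked pairs $(Y,C)$ are parametrized by the pairs $(C,\pi)$, and $R$ is spanned by the roots in $\ker\pi$ \cite{Me}. The torsion subgroup $T$ of $E_8/R$ is the group of torsion sections, so it injects into $C$.

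Hence our pairs form an open subset of a bundle with fibre $C^{8-\operatorname{rk}R}$ over the modular curve of injections $T\to C$. This curve is irreducible when $T$ is $0$, $\ZZ/2$, $(\ZZ/2)^2$ or $\ZZ/3$. The only other case is $R=4A_2$, where $Y$ is the Hesse pencil \cite{Be2}. The dimension is $12-\operatorname{rk}R=n$.
\end{proof}

\paragraph{\it The choice of $Y'$.}
Let $d\in\{2,3\}$, $\nu=4-d$ and $G=SL_2(\ZZ/d)$. The modular forms of level $d$ form a polynomial ring on two generators of weight $\nu$. In other words, the Weierstrass equations with a symplectic basis of the $d$-torsion are parametrized by the complement of the mirrors in a $2$-dimensional reflection representation $V$ of $G$. The map $(c_4,c_6)\colon V\to\CC^2$ is finite, and the discriminant vanishes to order $d$ on each mirror. We use this to parametrize the pairs $(E',\iota)$ linearly, as in \cite{Fi}.

Let $V'$ be $V$ with the action twisted by conjugation with $\operatorname{diag}(1,-1)$. Let $\tilde B\to B$ be the $G$-cover of symplectic bases of $E[d]$, and let $\N$ be the rank $2$ bundle on $B$ of equivariant regular maps $\tilde B\to V'$. A pair $(Y',\iota)$ gives a section $\sigma$ of $\N\otimes L^\nu$. Conversely $\sigma$ gives $\iota$ and Weierstrass coefficients $c_i'\in H^0(L^i)$, hence $Y'$, provided that this equation is minimal and has nonzero discriminant.

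In a local parameter $t$ on $B$, the bundle $\N$ has a basis $t^{r_1}v_1,t^{r_2}v_2$, where $v_1,v_2$ are eigenvectors of the monodromy and $0\leq r_i<1$. Put $\age=r_1+r_2$, so that $\deg\N=-\sum\age$. At a fibre $I_i$ with $1\leq i\leq d$ the exponents are $0$ and $1-i/d$.

The monodromy of a fibre of Euler number $e$ is a product of $e$ monodromies of type $I_1$. Therefore $\age+e/d$ is an integer, and it follows that $\age\leq e(1-1/d)$. So for rational $Y$ we have $\deg\N\geq-8$. The summands of $\N$ have degree $\leq0$, since its pull-back to $\tilde B$ embeds in a trivial bundle. For the other $Y$, the bundle $\N$ is flat with finite monodromy. In all cases, if $\chi\geq8$, then $\N\otimes L^\nu$ is globally generated and has no $H^1$.

\begin{prop}\label{exist}
Let $\chi\geq8$. Take $Y$ with only fibres $I_i$, $i\leq d$, and take $\sigma$ general. The resulting surfaces form irreducible families with the invariants and the dimensions of the table.

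If $q=0$, all remaining triples $(c_4,c_6,\sigma)$ form a constructible set of dimension less than $N:=2\nu(\chi+1)+4$.
\end{prop}
The families of the table are by definition the closures of these families in $\Pen(K^2,\chi)$.
\begin{proof}
A general $\sigma$ vanishes nowhere and has general values at the singular fibres of $Y$. So $Y'$ has a fibre $I_{d-i}$ at each fibre $I_i$ of $Y$ with $i>0$, and it is semistable elsewhere. It has singular fibres where $Y$ is smooth, so $E$ and $E'$ are not geometrically isogenous. Lemma~\ref{K2} gives $K^2$.

The triples form an open subset of a vector bundle over an irreducible base, by Lemma~\ref{rational} if $q=0$. As $m\neq\ell$, the curves $E,E'$ are the only elliptic subcurves of the Jacobian over $\KK$. Hence $S$ determines its triple up to isomorphisms of $(B,M,L)$, and the stabilizers are finite.

If $Y$ is a product, the triples depend on $2+2(\nu\ell+1)=N$ parameters. The group has dimension $5$, which leaves $N-5$ moduli. If $b=1$, then $(B,M,L)$ depends on two parameters and the group has dimension $3$. This leaves $2\nu\chi+h^0(M^4)+h^0(M^6)-1$ moduli.

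Let $q=0$. Call defect of a singular fibre the integer $e/d+\age-1$, diminished by $1$ if the fibre is starred. It vanishes for $I_1,\dots,I_d$, and we claim that it is positive for all other fibres. This is clear for unstarred fibres with $e>d$ and for starred fibres with $e>2d$. For $II$ with $d=2$, and for $III$ and $I_0^*$ with $d=3$, it follows from $\age>0$. For $II$ with $d=3$ the exponents are two distinct numbers among $\frac16,\frac12,\frac56$, so $\age>\frac13$. This proves the claim.

Since $\sum e=12$ and $12/d=2\nu+2$, we have
$$n+n^*+h^0(\N\otimes L^\nu)=N-\sum\text{defects}.$$
When $j$ is constant there are at least two additive fibres. So Lemma~\ref{rational} gives dimension $N$, and $N-5$ moduli, if $Y$ has only fibres $I_i$ with $i\leq d$. It gives dimension less than $N$ otherwise.
\end{proof}

\begin{prop}\label{sharp}
For every large odd $\chi$ there is a regular surface with a canonical genus $2$ pencil and $2K^2=11\chi-41$.
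\end{prop}
\begin{proof}
Take $d=4$, and take $Y$ rational with twelve fibres $I_1$. The modular curve $X(4)$ is rational and has six cusps, outside which it is a fine moduli space. So the pairs $(E',\iota)$ correspond to maps $\tilde B\to X(4)$ which are equivariant for the twisted action of $G=SL_2(\ZZ/4)$.

At each of the twelve points, choose a coordinate on $X(4)$ in which the inertia acts linearly and which vanishes at the cusp of the vanishing cycle. The equivariant maps are $t^{3/4}\zeta$, with $\zeta$ meromorphic in $t$. Taking $\zeta$ as fibre coordinate, we extend $(\tilde B\times X(4))/G$ from the complement of these points to a $\PP^1$-bundle over $B$. The cusps give a $6$-section $\Gamma$, which meets the twelve special fibres only at $\zeta=0,\infty$.

A general section $\Sigma$ of large self-intersection avoids these points. The corresponding $Y'$ has fibres $I_3$ at the twelve points and fibres $I_{4j}$ elsewhere, so $12\chi=36+4\Sigma\Gamma$. Adding a fibre to the class of $\Sigma$ raises $\chi$ by $2$. Lemma~\ref{K2} gives $2K^2=11\chi-41$, so these values of $\chi$ are odd.
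\end{proof}

\section{The sextic of a canonical pencil and its normal forms}\label{sextic}

From now on $S\in\Pen(K^2,\chi)$. Let $f\colon S\to B$ be its pencil and $X$ the relative canonical model. Let $L\subset f_*\omega_{S|B}$ be the line subbundle determined by $H^0(K_S)$, and let $M$ be the quotient. By \cite[Proposition 3.2]{Pi}, their degrees $\ell,m$ are as in \eqref{cases}, and $h^0(M\otimes\omega_B)=0$.

We recall the structure theorem of \cite{CP}, in the form of \cite[Section 2]{Pi}. There is an effective divisor $\tau$ on $B$ with
\begin{equation}\label{tau}
K^2=2(\ell+m)+8(b-1)+\deg\tau.
\end{equation}
Let $s$ be a local equation of $\tau$, and let $x_0,x_1$ be a local basis of $f_*\omega_{S|B}$. Outside $\tau$, the surface $X$ is a sextic in a $\PP(1:1:3)$-bundle. Near $\tau$, after completing the cube, it is given in a $\PP(1:1:2:3)$-bundle by
\begin{equation}\label{model}
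sy=f_2,\qquad\zeta^2=y^3+f_4y+f_6.
\end{equation}
Here the $f_i$ are forms of degree $i$ in $x_0,x_1$ with regular coefficients, and $f_2$ is nonzero on the fibre. Changing $f_2$ modulo $s$ only changes the generator $y$. Conversely, a surface with such local equations and canonical singularities is the relative canonical model of a genus $2$ fibration.

Choose $x_1$ in $L$, put $x=x_0/x_1$, and define $z$ by $x_1=dx/z$. The generic fibre is $z^2=F(x)$, and $F$ has regular coefficients outside $\tau$. Near $\tau$, adjunction gives $z=s\zeta$ up to a unit. Absorbing the unit, we get
\begin{equation}\label{local}
F=s^{-1}f_2^3+sf_2f_4+s^2f_6.
\end{equation}
By \cite[Lemma 3.3]{Pi}, $x=\infty$ is not a branch point of the generic fibre. So $F=aP$ with $a\in\KK^*$ and $P$ monic of degree $6$.

\paragraph{\it Two normal forms.}
Let $u$ be the translate of $x$ for which the roots of $P$ add up to zero. There is a unique expression
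\begin{equation}\label{nf2}
P=Q^3+(\alpha_1u+\alpha_0)Q+\beta_1u+\beta_0,\qquad Q=u^2-c.
\end{equation}
If $\alpha_1\neq0$, we define successively $\gamma,\kappa,p,\psi,\phi$ by
\begin{equation}\label{conv}
\begin{gathered}
\alpha_1=5\gamma,\qquad\beta_1=\tfrac73\gamma\kappa,\qquad\alpha_0=-\tfrac13\kappa^2-\tfrac32p\gamma,\\
\beta_0=\tfrac{11}{27}\kappa^3+\alpha_0\kappa+4\gamma^2+\psi,\qquad c=\tfrac14p^2-\tfrac13\kappa+\phi.
\end{gathered}
\end{equation}
Put $v=u-p/2$ and $U=Q-\kappa/3=v^2+pv-\phi$. Then \eqref{nf2} becomes
\begin{equation}\label{nf3}
P=U^3+\kappa U^2+p\gamma U+4\gamma^2+\gamma v(5U+4\kappa)+\psi.
\end{equation}
With $w=v+p/3$ and $U_0=v^2+pv$, this reads
\begin{equation}\label{goursat}
P=g_1g_2+\psi+\phi T,
\end{equation}
where
\begin{align*}
g_1&=v^3+pv^2+\kappa v+\gamma=:w^3+e_2w+e_3,\\
g_2&=v(v+p)^2+4\gamma=w^3+pw^2+\tfrac43pe_2+4e_3,\\
T&=-3U_0^2-2\kappa U_0-p\gamma-5\gamma v+\phi(3U_0+\kappa)-\phi^2.
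\end{align*}
Setting $\zeta=az$, the two normal forms give the equations
\begin{align}
y/a&=Q,&\zeta^2&=y^3+a^2(\alpha_1u+\alpha_0)y+a^3(\beta_1u+\beta_0),\label{eq2}\\
y/a&=U,&\zeta^2&=y^3+a\kappa y^2+a^2p\gamma y+a^2\gamma v(5y+4a\kappa)+a^3(4\gamma^2+\psi).\label{eq3}
\end{align}

\paragraph{\it Weights.}
The parameters are invariant under translations and homogeneous in the roots of $P$. Their degrees are $1$ for $p$; $2$ for $c,\kappa,\phi$; $3$ for $\alpha_1,\gamma$; $4$ for $\alpha_0$; $5$ for $\beta_1$; and $6$ for $\beta_0,\psi$.

A change of the basis $x_0,x_1$ shows that $a$ is a rational section of $M^4L^{-2}$, and that differences of roots transform as sections of $LM^{-1}$. Hence $a^n$ times an expression of degree $k$ is a rational section of $M^{4n-k}L^{k-2n}$.

\section{Two inequalities}\label{ineq}

Fix a point of $B$ and extend its absolute value to $\overline\KK$. An element is integral if its absolute value is at most $1$. To rescale by $\lambda$ means to replace $F(x)$ with $\lambda^{-4}F(\lambda x)$. This multiplies the expressions above with values in $M^iL^{-j}$ by $\lambda^j$.

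\begin{lem}\label{rescale}
After rescaling by some $\lambda$ with $|\lambda|\geq1$, one of the following holds.
\begin{itemize}
\item[(I)] $1\leq|a|\leq|s|^{-1}$, and $c$, $a^2\alpha_i$, $a^3\beta_i$ are integral.
\item[(II)] $F$ is integral. Five of its roots form a set of diameter $\epsilon\varrho$, with $\epsilon<1$, at distance $\varrho$ from the sixth. Moreover $|a|\varrho\leq1$ and $|a|\varrho^2\epsilon\leq1$.
\end{itemize}
If $|s|<1$ and the coefficient $e$ of $x^2$ in $f_2$ is a unit, then $sa$ is a unit, $Q\equiv f_2/e\bmod s$, and {\rm(I)} holds with $\lambda=1$.
\end{lem}
\begin{proof}
We begin with the last statement. Changing $s$ by a unit, we may assume that $f_2$ is monic. Then $sa\equiv1$ and $Q\equiv f_2$ modulo $s^2$, so $P-Q^3\in s^2Q\hol[x]+s^3\hol[x]$. Division by $Q$ gives (I).

Suppose now $|s|,|e|<1$. Take $\lambda=1/e$ if $|e|>|s|$, and $\lambda=1/s$ otherwise. The new sextic again has the form \eqref{local} with integral $f_i$, where $s$ is replaced by $\lambda s$ and $f_2$ by $f_2(\lambda x)/\lambda$. In the first case $f_2$ becomes monic and we are done. In the second case $F$ becomes integral.

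It remains to treat an integral $F$. Let $r_i$ be its roots and $\varrho$ their diameter. By Gauss's lemma
\begin{equation}\label{gauss}
|a|\prod\max(1,|r_i|)\leq1.
\end{equation}
Divide the roots into classes by the relation $|r_i-r_j|<\varrho$. Those with $|r_i|<\varrho$ lie in a single class. If the classes have sizes $5$ and $1$, then one root has absolute value $\geq\varrho$ and another one $\geq\epsilon\varrho$, so (II) holds. Otherwise two roots have absolute value $\geq\varrho$, so $|a|\varrho^2\leq1$. Rescaling by $a^{-1/2}$ then gives $|a|=1$ and $\varrho\leq1$, hence (I).
\end{proof}

\begin{lem}\label{cluster}
In case {\rm(II)} we have $\alpha_1\neq0$ and
$$|p|=\varrho,\quad|\kappa|=\varrho^2,\quad|\gamma|=\varrho^3,\quad|\psi|\leq\varrho^6\epsilon^4,\quad|\gamma^2\phi+\tfrac16\kappa\psi|\leq\varrho^8\epsilon^5.$$
The five close roots of $P$, and the roots of $g_1$, satisfy $|w|\leq\epsilon\varrho$.
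\end{lem}
\begin{proof}
By homogeneity we may assume that $\varrho=1$ and that, after a translation, $P$ reduces to $(v+1)^5(v+4)$. This is \eqref{nf3} with $(p,\kappa,\gamma,\phi,\psi)=(3,3,1,0,0)$. By \eqref{conv}, the parameters of $P$ are integral and reduce to these values. Scaling by a unit, we arrange $p=3$. Then $|e_2|,|e_3|<1$, and $T$ reduces to $2+w+\cdots$.

Write $P=\sum P_iw^i$ and $T=\sum T_iw^i$. By \eqref{goursat},
\begin{gather*}
P_4=e_2+\phi T_4,\qquad P_3=7e_2+5e_3+\phi T_3,\qquad P_2=3e_3+\phi T_2,\\
P_1=4e_2(e_2+e_3)+\phi T_1,\qquad P_0=4e_3(e_2+e_3)+\psi+\phi T_0.
\end{gather*}
Let $\delta<1$ be the largest value of $|w|$ on the five close roots, so that $|P_i|\leq\delta^{5-i}$. From $P_2$ and $P_3$ we get $|e_3|\leq\max(\delta^3,|\phi|)$ and $|e_2|\leq\max(\delta^2,|\phi|)$. As $T_1$ is a unit, $P_1$ gives $|\phi|\leq\max(\delta^4,|\phi|^2)$. Therefore
$$|\phi|\leq\delta^4,\qquad|e_3|\leq\delta^3,\qquad|e_2|\leq\delta^2.$$
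Now $|T_0-2|\leq\delta^2$, so $P_0$ gives $|\psi+2\phi|\leq\delta^5$. Also $\kappa-3=e_2$ and $\gamma-1=e_2+e_3$. This proves the lemma with $\delta$ in place of $\epsilon$.

Finally $|P_4|\leq\delta^2$, so the sum of the five roots has absolute value at most $\delta^2$. If their diameter were less than $\delta$, this sum would have absolute value $\delta$. Hence $\delta=\epsilon$.
\end{proof}

\begin{teo}\label{two}
\begin{enumerate}
\item If $\alpha_1\neq0$, then $\deg\tau\geq3\ell-9m$, and so $K^2\geq5\chi-15$. If $\alpha_1=0$ and $\ell>7m$, then $\beta_1=0$.
\item Let $\alpha_1\neq0$. If $\psi\neq0$, then $2\deg\tau\geq7\ell-29m$, and so $2K^2\geq11\chi-41$. If $\psi=0$ and $\ell>13m$, then $\phi=0$.
\end{enumerate}
\end{teo}
\begin{proof}
By \eqref{cases} and \eqref{tau}, it suffices to show that the following sections are regular:
$$\begin{array}{ll}
sa^3\alpha_1\ \text{ of }M^9L^{-3}(\tau),&a^3\beta_1\ \text{ of }M^7L^{-1},\text{ when }\alpha_1=0,\\[2pt]
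s^2a^{11}\gamma^3\psi\ \text{ of }M^{29}L^{-7}(2\tau),\quad&a^6\gamma^3\phi\ \text{ of }M^{13}L^{-1},\text{ when }\psi=0.
\end{array}$$
Rescaling with $|\lambda|\geq1$ does not decrease their absolute values. So we may assume (I) or (II).

In case (I) the first two are clearly integral. By \eqref{conv}, $a^9\gamma^3\psi$ is a linear combination of
$$(a^2\gamma)^3(a^3\beta_0),\qquad(a^3\beta_1)^3,\qquad(a^2\gamma)^2(a^2\alpha_0)(a^3\beta_1),\qquad(a^2\gamma)^5/a,$$
so the third is integral. If $\psi=0$, the formula for $\beta_0$, multiplied by $a^3$, is an equation of integral dependence for $a\kappa$. Then $a^2p\gamma$ is integral by the formula for $\alpha_0$. Hence so is
$$a^4\gamma^2\phi=(a^2\gamma)^2(c+\kappa/3)-(a^2p\gamma)^2/4,$$
and we multiply by $a^2\gamma$.

In case (II) we have $\alpha_1\neq0$, and Lemma~\ref{cluster} gives
$$|a^3\gamma|=(|a|\varrho)^3\leq1,\qquad|a^{11}\gamma^3\psi|\leq(|a|\varrho)^7(|a|\varrho^2\epsilon)^4\leq1.$$
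If $\psi=0$, it also gives $|a^6\gamma^3\phi|\leq(|a|\varrho)(|a|\varrho^2\epsilon)^5\leq1$.
\end{proof}

We shall need the case of equality in (1).

\begin{prop}\label{extremal}
Fix $B,M,L$. The fibrations with $\alpha_1\neq0$ and $\deg\tau=3\ell-9m$ form a flat family, parametrized by an open subset of the space of sections
$$(c_4,c_6,\xi,\eta,\Psi,\Phi)\quad\text{of}\quad M^4,\ M^6,\ LM^{-3},\ LM^{-5},\ M^{11}L^{-1},\ M^{13}L^{-1}.$$
\end{prop}
\begin{proof}
Put
$$\eta=\frac1{a^2\gamma},\qquad\xi=\frac{a\kappa\eta}3,\qquad\Psi=a^5\gamma\psi,\qquad\Phi=a^6\gamma\big(\gamma^2\phi+\tfrac16\kappa\psi\big),$$
and define $c_4,c_6$ by
\begin{equation}\label{cubic}
y^3+a\kappa y^2+a^2p\gamma y+a^3\gamma^2=(y+\xi/\eta)^3+c_4(y+\xi/\eta)+c_6.
\end{equation}
By hypothesis $sa^3\gamma$ vanishes nowhere, so $|\lambda|=1$ in Lemma~\ref{rescale}.

In case (I), $\eta$ is a unit. By \eqref{conv} the elements $a\kappa$, $p$, $a^3\psi$, $\phi$ are integral, so the six sections are regular. In case (II) we have $|a|\varrho=1$. By Lemma~\ref{cluster}, $\xi$ is a unit and $\eta,\Psi,\Phi$ are integral. The roots of \eqref{cubic} are the $a\gamma/v$ with $g_1(v)=0$. They differ by at most $|a|\varrho^2\epsilon\leq1$, so $c_4,c_6$ are integral.

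In both cases $w-x$ is integral. In (I) this holds because $Q$ and $p$ are integral. In (II) the five close roots are integral in both coordinates, by \eqref{gauss} and Lemma~\ref{cluster}. So we may take $x=w$.

Conversely, take six sections with $\xi,\eta$ coprime, and such that $s=\xi^3+c_4\xi\eta^2+c_6\eta^3$ and $\eta$ are nonzero. Inverting the definitions gives
$$a=\frac\eta s,\quad p=\frac{3\xi^2+c_4\eta^2}\eta,\quad\kappa=\frac{3\xi s}{\eta^2},\quad\gamma=\frac{s^2}{\eta^3},\quad\psi=\frac{\Psi s^3}{\eta^2},\quad\phi=\Phi\eta^3-\frac{\Psi\xi\eta^2}2.$$
Where $\eta\neq0$, the equations \eqref{eq3} have regular coefficients. We check that $F(w)$ is regular along $\eta=0$.

First, $e_2=\kappa-p^2/3=c_4\xi^2+3c_6\xi\eta-c_4^2\eta^2/3$. Next, $e_3=\gamma-p^3/27-pe_2/3$ is regular. Indeed, after multiplication by $\eta^3$ its three terms are congruent modulo $\eta^3$ to
$$\xi^6+2c_4\xi^4\eta^2,\qquad\xi^6+c_4\xi^4\eta^2,\qquad c_4\xi^4\eta^2.$$
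Hence $g_1$ and $ag_2$ are regular. Finally $T=2\xi^8\eta^{-4}+O(\eta^{-3})$, so the double poles cancel in $\psi+\phi T$, and $a(\psi+\phi T)$ is regular.

These equations define a flat family, in which having canonical singularities is an open condition.
\end{proof}

\section{Deformations and the proof of the main theorem}\label{deform}

In this section $\chi\geq8$. Until the final proofs we assume either $\alpha_1=\beta_1=0$, in which case we put $d=2$ and $w=u$, or $\alpha_1\neq0$ and $\phi=\psi=0$, in which case we put $d=3$.

If $d=2$, then $F$ is even in $w$. If $d=3$, then by \eqref{goursat} $F=G_1G_2$, where
\begin{equation}\label{flag}
\begin{gathered}
G_1=\mu_0w^3+\mu_2w+\mu_3,\qquad G_2=\mu_0'w^3+\mu_1'w^2+\mu_3',\\
3\mu_0\mu_3'=4\mu_2\mu_1'+12\mu_3\mu_0'.
\end{gathered}
\end{equation}
Both conditions are preserved by the swap $F(w)\mapsto w^6F(1/w)$.

For any smooth curve of either form, $dw/z$ and $w\,dw/z$ come from two complementary maps of degree $d$ to curves of genus $1$. For $d=2$ this is clear. For $d=3$ it is due to Goursat \cite{Go}, and can be checked as follows. The function $g=g_1/v$ satisfies
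$$g\cdot\disc_y\big(g_1(y)-gy\big)=g_1g_2\,(dg/dv)^2,$$
with $g_1$ regarded as a polynomial in $v$. This gives the first map, and the swap gives the second. The curves have two moduli, so in general the two targets are not isogenous, and hence are complementary. The statement extends to all smooth members by continuity.

Thus $S$ arises from a triple $(Y,Y',\iota)$ as in Section~\ref{families}, with the same $M$ and $L$. By \eqref{split} we may take $x_0$ in $M$ and $x=w$.

\paragraph{\it Three charts.}
Let $Z_0$ be the space of even sextics if $d=2$. If $d=3$, let it be the space of pairs \eqref{flag} with $G_1\neq0$, modulo $(G_1,G_2)\sim(\lambda G_1,G_2/\lambda)$; this is the cotangent bundle of $\PP^2$. Let $Z_1=\CC^4$, with coordinates
$$(1/a,\ c,\ a^2\alpha_0,\ a^3\beta_0)\ \text{ if }d=2,\qquad(1/a,\ p,\ a\kappa,\ a^2\gamma)\ \text{ if }d=3.$$
We glue $Z_1$ to $Z_0$ along $a\neq0,\infty$. The union is separated, because $Z_0,Z_1$ are the preimages of the two standard charts under the map $a$ to $\PP^1$. Let $Z_2$ be obtained from $Z_1$ by the swap.

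The equation $z^2=F$ on $Z_0$, and \eqref{eq2} or \eqref{eq3} on $Z_1$, define a flat family of curves over $Z_0\cup Z_1$. The same holds over $Z_0\cup Z_2$. The torus which rescales $x_0,x_1$ acts on everything, so $M$ and $L$ define bundles over $B$ with fibres $Z_i$.

\begin{lem}\label{charts}
Outside $\tau$, the model $X$ is induced by a regular map to $Z_0$. Near a point of $\tau$ it is induced by a regular map to $Z_1$ or to $Z_2$.
\end{lem}
\begin{proof}
The first claim follows from Gauss's lemma. At a point of $\tau$, the sextic $sF$ reduces to $\bar f_2^{\,3}\neq0$. This is not a multiple of $w^3$. For $d=2$ the reason is parity. For $d=3$, the reductions of the primitive factors would be proportional to $(w^3,1)$, $(w,w^2)$ or $(1,w^3)$, and each of these violates \eqref{flag}.

So, after a swap if necessary, the leading coefficient of $f_2$ is a unit, and the last part of Lemma~\ref{rescale} applies. This settles $d=2$. For $d=3$ we saw in the proof of Theorem~\ref{two} that $a\kappa$ is integral. Then so is $p^2=4c+4\kappa/3$, and $U\equiv Q\bmod s$.
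\end{proof}

\begin{prop}\label{limit}
The surface $S$ belongs to one of the families of the table for this value of $d$.
\end{prop}
\begin{proof}
Assume first $q=0$. Choose disjoint discs around the points of $\tau$. Over each disc, attach to the $Z_0$-bundle the $Z_1$-bundle or the $Z_2$-bundle, according to Lemma~\ref{charts}. We get a complex manifold, smooth over $\PP^1$, with a section which induces $X$. We compute the degree of the normal bundle of this section.

On $Z_0$ there is a nowhere vanishing algebraic $4$-form $\Omega$, unique up to a scalar. It is semi-invariant under the torus. It is also semi-invariant under the swap, which is an automorphism outside codimension $2$. So its weight is a power of $ML$.

On $Z_1$, the form $\Omega$ is a constant times $a^k$ times the standard volume form, for some integer $k$. The weights of the four coordinates multiply to $(ML)^{2\nu}$, while $a$ has weight $M^4L^{-2}$. Hence $k=0$. By symmetry $\Omega$ has no zeros or poles on $Z_2$ either.

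The normal bundle thus has rank $4$ and determinant $(ML)^{2\nu}$. Its Euler characteristic is $2\nu(\chi+1)+4=N$. By \cite{Na}, the space of nearby sections has dimension at least $h^0-h^1=N$.

These sections give a flat deformation of $X$, whose members have canonical singularities and the same $M$, $L$ and $K^2$. Each member comes from a triple. The resulting map from sections to quadruples $(c_4,c_6,c_4',c_6')$ is holomorphic, as one sees by evaluating at general points of $\PP^1$. It has finite fibres: there are finitely many choices of $\iota$, each of which determines $F$ by Torelli's theorem, and $F$ has finitely many factorizations.

By Proposition~\ref{exist}, the triples which do not give general members of our families yield a set of quadruples of dimension less than $N$. So $S$ is a limit of general members of one family.

Assume now $q=1$, so that $Y$ has no singular fibres. If $d=3$, the local monodromies of $Y'$ are trivial modulo $3$, so $Y'$ is semistable. Lemma~\ref{K2} gives $\deg\tau=3\ell$, and Proposition~\ref{extremal} applies.

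If $d=2$, write $F=G(w^2)$. By \eqref{eq2}, and since $dy/\zeta=2x_0$, the minimal equation of $Y$ is $\zeta^2=y^3+a^2\alpha_0y+a^3\beta_0$. Its discriminant $a^2\disc G$ is therefore a unit. On $Z_1$, and by symmetry on $Z_2$, $\disc G$ is divisible by $s^2$. It follows that the regular section $sa$ vanishes nowhere. So $X$ is given by \eqref{eq2} over all of $B$, and the four coordinates of $Z_1$ range over an open subset of a space of global sections.

In both cases, once $b$ and the order of $M$ are fixed, the surfaces form a flat family over an irreducible base. It contains the family of Proposition~\ref{exist} as a dense subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\alpha_1=0$, then $\beta_1=0$ by Theorem~\ref{two}. If $\alpha_1\neq0$, then $K^2\geq5\chi-15$. The hypothesis now gives $2K^2<11\chi-41$, so $\chi\geq12$ and $\psi=0$. Moreover $\phi=0$, unless $q=0$ and $\chi\leq13$, which forces $(K^2,\chi)=(45,12)$ or $(50,13)$. Apart from these two pairs, Proposition~\ref{limit} shows that the families of the table cover $\Pen(K^2,\chi)$.

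No family contains another. The irregularity is constant in families, and in our range $K^2,\chi,q$ determine $d$ and $b$. The regular families with given $d$ have the same dimension, and their general members have different lattices $R\subset E_8$. If $b=1$, then $f$ is the Albanese map, so $M$ deforms with $S$. Its order is constant because $M^{12}$ is trivial.

For the two exceptional pairs the table has no family with $d=2$, so $\alpha_1\neq0$. By Theorem~\ref{two}, $q=0$ and $\deg\tau=3\ell-9m$. Proposition~\ref{extremal} gives an irreducible family, which is nonempty by Proposition~\ref{exist}. Its dimension is
$$12+(\chi-2)+(\chi-4)+(14-\chi)-5=\chi+15.$$
Sharpness follows from Proposition~\ref{sharp}, since the table has $K^2\leq5\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allgenera}]
By Beauville's theorem the pencil is free, of genus $g\leq5$. For $g=3,4,5$, Sun's inequalities (see \cite[Theorem 4.10]{Pi}) are respectively
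$$12K^2\geq63p_g-142,\qquad7K^2\geq48p_g-134,\qquad9K^2\geq80p_g-262.$$
As $p_g\geq\chi-1\geq20$, each of them contradicts the hypothesis. So $g=2$. The hypothesis also implies $2K^2<11\chi-41$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{correction}
Put $\Theta=K^2-4\chi+10$. For $\Theta\leq2$ and $\chi\gg0$, the dimension stated in \cite{Pi} is $4\chi+5-2\Theta$, whereas we find $4\chi+3$. The equations of \cite{Pi} confirm our value: they depend on $4\chi+12-\Theta$ coefficients, modulo a group of dimension $9-\Theta$.

Also, the family with $\Theta=4$ in \cite{Pi} is not a degeneration of Catanese's. Both have $4\chi+3$ moduli, and they correspond to the two embeddings of $4A_1$.
\end{remark}

\section{The first three lines for small $\chi$}\label{low}

\begin{proof}[Proof of Theorem~\ref{small}]
By Theorem~\ref{main} we may assume $\chi\leq7$. The section $sa$ of $M^4L^{-2}(\tau)$ is regular and nonzero. So $q=0$, and $sa$ has $\Theta=K^2-4\chi+10\leq2$ zeros. By \eqref{local}, a zero on $\tau$ would have order at least $3$. Hence $a$ has polar divisor $\tau$ and a zero divisor $D$ of degree $\Theta$, and the last part of Lemma~\ref{rescale} applies along $\tau$.

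Choose a splitting $f_*\omega_{S|B}=M\oplus L$, and write
$$F=aQ^3+a^{-1}(A_1x+A_0)Q+a^{-2}(B_1x+B_0),\qquad Q=x^2+hx+k.$$
Then $h,k,A_i,B_i$ are regular outside $D$. The regularity of $F$ along $D$ amounts to the following congruences.
$$\begin{array}{lll}
h\equiv0&\bmod a^{-1}&\qquad(\chi-1+\Theta)\\
k\equiv-h^2&\bmod a^{-1}&\qquad(2\chi-2+\Theta)\\
A_1\equiv-a^2(h^3+6hk)&\bmod a&\qquad(5-\chi-\Theta)\\
A_0\equiv-3a^2k(k+h^2)-A_1h&\bmod a&\qquad(4-\Theta)\\
B_1\equiv-3a^3hk^2-a(A_1k+A_0h)&\bmod a^2&\qquad(7-\chi-2\Theta)\\
B_0\equiv-a^3k^3-aA_0k&\bmod a^2&\qquad(6-2\Theta)
\end{array}$$
Conversely, the solutions give a flat family of surfaces, and those with canonical singularities lie in $\Pen(K^2,\chi)$.

The section $a$ depends on $2\chi-3+2\Theta$ parameters, and we solve the congruences in order. At each step the obstruction lies in $H^1$, and the ambiguity in $H^0$, of the line bundle on $\PP^1$ whose degree is shown in brackets. We add the Euler characteristics and subtract $\chi+5$, the dimension of the automorphism group of $(\PP^1,M\oplus L)$. It follows that every component of the space of solutions gives at least
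$$\mu=2\chi+17-2\Theta=10\chi-2K^2-3$$
moduli.

If $\chi+\Theta\leq6$, all the groups $H^1$ vanish, so $\Pen$ is irreducible of dimension $\mu$. If $\chi=7$ and $\Theta=0$, there are no congruences, and $\Pen$ is irreducible of dimension $32$. These loci are nonempty by \cite[Proposition 1.1]{Pi}. There remain
$$(\chi,\Theta)=(6,1),\ (7,1),\ (5,2),\ (6,2),\ (7,2).$$
We stratify by the degree $n$ of the polar divisor of $h$. We shall use the section $\omega=saA_1$, of degree $5-\chi+\Theta\leq2$. At a point of $D$, the congruences show that $\omega$ is nonzero if $ah$ is a unit, vanishes at least twice if $h$ is regular, and vanishes at least three times otherwise.

\paragraph{\it The stratum $n=0$.}
A translation gives $h=0$, and then $A_1=B_1=0$. The remaining choices form an irreducible family with $4\chi+3$ moduli. It contains the examples of \cite[Proposition 1.1]{Pi}.

\paragraph{\it The stratum $n=\Theta$.}
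Here $\omega\neq0$, which excludes $(7,1)$. For $(6,1)$ and $(7,2)$ the stratum is the family of Proposition~\ref{extremal}, with $27=\mu$ moduli.

For $(5,2)$ and $(6,2)$, varying $k$ changes the congruence for $A_1$ linearly, by an arbitrary element of $\hol/a\hol$. Varying $A_0$ changes the congruence for $B_1$ linearly, by an arbitrary element of $a\hol/a^2\hol$. Since $H^1(\hol(5-\chi))=0$, these variations map onto the two obstruction spaces. So the stratum is a tower of affine bundles over an irreducible base, with $\mu$ moduli.

In these four cases the general solution has canonical singularities. Indeed $\tau$ is reduced for a general solution, so the conic bundle $y/a=Q$ has only nodes. Varying $B_0$ moves the branch curve in a linear system without base points outside $x_1=0$. The branch curve meets $x_1=0$ only over $D$, where it is smooth because $ah$ is a unit. Bertini's theorem applies.

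\paragraph{\it The stratum $n=1$, $\Theta=2$.}
We show that it gives fewer than $\mu$ moduli, and hence contains no component. The obstruction spaces have total dimension $2\chi-8$. So it suffices to find more than $2\chi-8$ independent conditions on $a,h,k,A_0$.

Suppose $D$ is reduced. Then $\omega$ is nonzero and has a double zero, so $\chi=5$. There is one condition on $h$. Varying $k$ and $A_0$ at the pole of $h$ as above, we see that the obstructions impose one condition on each of them. This makes three conditions.

Suppose $D$ is the double point $t=0$. This, together with the simple pole of $h$, gives two conditions. Now $\omega=0$, so $A_1=0$, and $k+h^2/6$ has at most a simple pole. This third condition suffices for $\chi=5$. The congruences also give
$$B_1\equiv3a^3h^3k\bmod t^3,$$
so $B_1$ has a simple zero. As $B_1$ has degree $7-\chi$, this excludes $\chi=7$. For $\chi=6$, the coefficients of $t^2$ and $t^3$ in $B_1$ must vanish. The first is a condition on the residue of $k$, and the second is a condition on $A_0$. This makes five conditions.

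\paragraph{\it Conclusion.}
So $\Pen$ is irreducible for $(\chi,\Theta)=(7,1)$. In the other four cases it is the union of the closures of the strata $n=0$ and $n=\Theta$. The first stratum is not in the closure of the second, because $4\chi+3\geq\mu$. The surfaces of the first stratum carry a group $(\ZZ/2)^2$ acting by scalars on $H^0(K_S)$. Such a group persists under specialization and forces $\alpha_1=0$. Hence the second stratum is not in the closure of the first.
\end{proof}

\end{document}
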